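\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcA}{\mathcal{A}}

\title[Fundamental Transversal Matroids]
{A Short Proof of the Rank Characterization of \\ Fundamental
  Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin, Kung, and de Mier proved that a matroid is a fundamental
  transversal matroid exactly when all of the Mason--Ingleton
  inequalities on its cyclic flats are equalities.  We give a short
  proof of this theorem: when the equalities hold, any minimal set
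  that contains a basis of each intersection of cyclic flats is
  independent, and so extends to a fundamental basis.  The same
  argument yields a characterization due to Brylawski, and it shows
  that in rank $r$ only antichains of at most $r+1$ cyclic flats need
  to be tested.
\end{abstract}

\maketitle

\section{Introduction}

Fundamental transversal matroids have two standard descriptions.  They
are defined as the transversal matroids with a presentation in which
each set has an element that lies in none of the other sets.  They are
also the matroids with a \emph{fundamental basis}, that is, a basis
that contains a basis of every cyclic flat.

Here a \emph{cyclic flat} is a flat that is a (possibly empty) union
of circuits.  We write $\mcZ(M)$ for the set of cyclic flats of $M$,
ordered by inclusion, and $\cap\mcF$ and $\cup\mcF$ for the
intersection and the union of the members of a family $\mcF$.  By work
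of Mason~\cite{mason} and Ingleton~\cite{ing}, $M$ is transversal
exactly when the left side of equation~(\ref{eq:main}) below never
exceeds the right side.  Bonin, Kung, and de
Mier~\cite[Theorem~4.1]{bkm} determined when the two sides always
agree.

\begin{thm}\label{thm:main}
  For any matroid $M$, the following conditions are equivalent:
  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item every nonempty subset $\mcF$ of $\mcZ(M)$ satisfies
    \begin{equation}\label{eq:main}
      r(\cap\mcF)=\sum_{\emptyset\ne\mcF'\subseteq\mcF}
      (-1)^{|\mcF'|+1}\,r(\cup\mcF'),
    \end{equation}
  \item every nonempty antichain in $\mcZ(M)$ satisfies
    equation~(\ref{eq:main}),
  \item every nonempty filter in $\mcZ(M)$ satisfies
    equation~(\ref{eq:main}).
  \end{enumerate}
\end{thm}

The substance of the theorem is that (2) implies (1).  The proof
in~\cite{bkm}, the only earlier one that we know, first shows that $M$
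is transversal and computes its maximal presentation with a
recursively defined function.  It then represents $M$ on a simplex and
moves elements to unoccupied vertices, checking that such a move
leaves the circuits unchanged.  We use none of these steps.  We take a
minimal set that contains a basis of each intersection of cyclic
flats, and we show by one count that it contains no circuit.

This approach has precedents in the study of common bases.  Miller,
Patzt, and Wilson~\cite[Section~2.2]{mpw} use smallest sets that span
all intersections in a family of submodules to obtain an
inclusion-exclusion criterion for a common basis.  Closest to our
argument is the proof by Jafari and Kaveh of a Helly theorem for flats
of a matroid~\cite[Lemmas~3.2 and~3.3]{jk}.  They construct a set that
meets each intersection of the given flats in a basis, cover a circuit
in that set by some of the flats, and count by inclusion-exclusion.
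Their construction assumes that each of the given flats already has a
basis that contains a basis of each intersection inside it.  We need
no such assumption, because the closure of a circuit is itself a
cyclic flat, and for a smallest circuit we can count inside that flat.
Brylawski's earlier characterization of fundamental transversal
matroids~\cite[Proposition~4.2]{aff}, like the general criterion
in~\cite[Proposition~4.4]{jk}, involves ranks of unions of
intersections of flats, which do not occur in
equation~(\ref{eq:main}).  (We take Brylawski's statement
from~\cite{bkm} and have not compared our argument with his proof.)

Section~\ref{sec:back} collects three known facts, with proofs, so
that the only outside result needed beyond elementary matroid theory
is Hall's theorem.  The new argument is in Section~\ref{sec:proof}.
In Section~\ref{sec:app} we draw some further conclusions from it.

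Ground sets are finite until the end of Section~\ref{sec:app}, where
we treat matroids of finite rank on infinite sets.  Undefined terms
and notation are as in~\cite{ox}.

\section{Background}\label{sec:back}

Let $\mcA=(A_1,\ldots,A_r)$ be a list of subsets of $E(M)$.  A
\emph{partial transversal} of $\mcA$ is a set $X$ whose elements can
be assigned distinct indices so that each lies in the set with its
index.  We call $\mcA$ a \emph{presentation} of $M$ if its partial
transversals are the independent sets of $M$.  We use Hall's
theorem~\cite{hall} in this form: a finite set $X$ is a partial
transversal of $\mcA$ if and only if every $Y\subseteq X$ meets at
least $|Y|$ of the sets in $\mcA$.

Fix a basis $B$ of $M$.  For $x\in B$, let $s(x)=\{x\}$.  For
$x\notin B$, let $s(x)=C-x$, where $C$ is the unique circuit in
$B\cup x$; thus, $b\in B$ is in $s(x)$ exactly when $(B-b)\cup x$ is a
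basis.  Put $s(X)=\bigcup_{x\in X}s(x)$.  A subset $J$ of $B$ has
$X\subseteq\cl(J)$ if and only if $s(X)\subseteq J$.  In particular,
$B\cap X$ is a basis of $X$ if and only if $s(X)\subseteq X$.

The next two lemmas are well known; compare~\cite[Sections~2
and~3]{bkm}.

\begin{lemma}\label{lem:count}
  If $B$ is a fundamental basis of $M$, then $r(X)=|B\cap X|$ for
  every set $X$ that is formed from cyclic flats by unions and
  intersections.
\end{lemma}

\begin{proof}
  The condition $s(X)\subseteq X$ holds for cyclic flats, and it is
  preserved by unions and intersections.
\end{proof}

\begin{lemma}\label{lem:basis}
  The fundamental transversal matroids are the matroids that have a
  fundamental basis.
\end{lemma}

\begin{proof}
  Let $B$ be a fundamental basis.  For $b\in B$, put
  $A_b=\{x\,:\,b\in s(x)\}$.  The element $b$ lies in $A_b$ and in no
  other of these sets, and any set $Y$ meets exactly $|s(Y)|$ of them.
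  If $Y$ is independent, then $|s(Y)|\geq r(Y)=|Y|$, so by Hall's
  theorem all independent sets are partial transversals.  If $C$ is a
  circuit, then $\cl(C)$ is a cyclic flat, so
  $s(C)\subseteq B\cap\cl(C)$ and $|s(C)|\leq r(C)<|C|$.  Hence no
  dependent set is a partial transversal, and $(A_b\,:\,b\in B)$ is a
  presentation of the required kind.

  Conversely, let $(A_1,\ldots,A_r)$ be a presentation in which, for
  each $i$, some element $b_i$ lies in $A_i$ only.  Then
  $B=\{b_1,\ldots,b_r\}$ is a basis.  For $x\notin B$, the set
  $(B-b_i)\cup x$ is a basis exactly when $x\in A_i$.  Thus,
  $s(x)=\{b_i\,:\,x\in A_i\}$ for all $x\in E(M)$.  A circuit $C$ is
  not a partial transversal, but its proper subsets are, so Hall's
  theorem gives $|s(C)|\leq|C|-1=r(C)$.  Since
  $C\subseteq\cl(s(C))$, it follows that $\cl(s(C))=\cl(C)$.  A cyclic
  flat $F$ is a union of circuits and contains their closures, so
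  $s(F)\subseteq F$.  Hence $B$ is fundamental.
\end{proof}

An \emph{antichain} in $\mcZ(M)$ is a set of pairwise incomparable
cyclic flats.  A \emph{filter} is a set of cyclic flats that contains
every cyclic flat above any of its members.  The following observation
is from~\cite[Section~3]{bkm}.

\begin{lemma}\label{lem:min}
  Each side of equation~(\ref{eq:main}) depends only on the minimal
  members of $\mcF$.
\end{lemma}

\begin{proof}
  Suppose $X,Y\in\mcF$ and $X\subsetneq Y$.  Removing $Y$ does not
  change $\cap\mcF$.  It does not change the sum either, since the
  term for each $\mcF'$ that contains $Y$ but not $X$ cancels the term
  for $\mcF'\cup\{X\}$.
\end{proof}

\section{Proof of the Characterization}\label{sec:proof}

The following lemma shows what goes wrong in a matroid with no
fundamental basis.

\begin{lemma}\label{lem:key}
  If $M$ has no fundamental basis, then there are a cyclic flat $F$
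  and a nonempty set $\mcG\subseteq\mcZ(M)-\{F\}$, with
  $|\mcG|\leq r(F)+1$, such that
  \begin{equation}\label{eq:key}
    \sum_{\emptyset\ne\mcG'\subseteq\mcG}(-1)^{|\mcG'|+1}\,
    r\bigl(F\cap(\cap\mcG')\bigr)>r(F).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\mcX$ consist of the intersections of nonempty sets of cyclic
  flats.  Choose a minimal set $I\subseteq E(M)$ that contains a basis
  of each member of $\mcX$.  Any basis of $M$ containing $I$ would be
  fundamental, so $I$ is dependent.  Let $C$ be a circuit of least
  size in $I$, and let $F$ be the cyclic flat $\cl(C)$.

  For each $c\in C$, the minimality of $I$ gives a set $X\in\mcX$ that
  is not spanned by $(I-c)\cap X$.  Then $c\in X$, and
  $C\not\subseteq X$ since $c\in\cl(C-c)$.  So some cyclic flat $G_c$
  contains $c$ but does not contain $C$.  Put
  $\mcG=\{G_c\,:\,c\in C\}$.  Note that $F\notin\mcG$ and
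  $|\mcG|\leq|C|=r(F)+1$.

  For nonempty $\mcG'\subseteq\mcG$, the flat $Y=F\cap(\cap\mcG')$ is
  in $\mcX$ and is properly contained in $F$.  Thus, $r(Y)<r(F)$, so
  every circuit in $Y$ is smaller than $C$.  Hence $I\cap Y$ is
  independent as well as spanning in $Y$, and $|I\cap Y|=r(Y)$.  By
  inclusion-exclusion, the left side of inequality~(\ref{eq:key}) is
  therefore the size of $I\cap F\cap(\cup\mcG)$.  This set contains
  $C$, so it has more than $r(F)$ elements.
\end{proof}

The intersections are needed in the choice of $I$.  For instance, take
the rank-$3$ matroid on $\{a,b,c,d,e\}$ whose non-spanning circuits
are $\{a,b,c\}$ and $\{c,d,e\}$.  It has the fundamental basis
$\{a,c,d\}$, but the circuit $\{a,b,d,e\}$ is also minimal among the
sets that contain a basis of each cyclic flat.  The intersection
$\{c\}$ rules that circuit out.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
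  Each nonempty subset of $\mcZ(M)$ has the same minimal members as
  some antichain and some filter, so conditions (2), (3), and (4) are
  equivalent by Lemma~\ref{lem:min}.  If condition (1) holds, then $M$
  has a fundamental basis $B$ by Lemma~\ref{lem:basis}.  By
  Lemma~\ref{lem:count}, equation~(\ref{eq:main}) is then the
  inclusion-exclusion formula for the size of the intersection of the
  sets $B\cap F$ with $F\in\mcF$.  (This is the argument
  of~\cite{bkm} for this direction.)

  Now assume condition (2).  M\"obius inversion interchanges unions
  and intersections in equation~(\ref{eq:main}): for each nonempty
  $\mcF\subseteq\mcZ(M)$,
  \begin{equation}\label{eq:inv}
    r(\cup\mcF)=\sum_{\emptyset\ne\mcF'\subseteq\mcF}
    (-1)^{|\mcF'|+1}\,r(\cap\mcF').
  \end{equation}
  Indeed, if we expand each $r(\cap\mcF')$ by
  equation~(\ref{eq:main}), then $r(\cup\mcF'')$ gets the coefficient
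  $\sum_{\mcF'\,:\,\mcF''\subseteq\mcF'\subseteq\mcF}
  (-1)^{|\mcF'|+|\mcF''|}$, which is $1$ if $\mcF''=\mcF$ and $0$
  otherwise.

  Suppose $M$ has no fundamental basis.  Take $F$ and $\mcG$ as in
  Lemma~\ref{lem:key}, and let $\sigma$ be the left side of
  inequality~(\ref{eq:key}).  Apply equation~(\ref{eq:inv}) to
  $\mcG\cup\{F\}$.  The subfamily $\{F\}$ contributes $r(F)$; the
  nonempty subsets of $\mcG$ contribute $r(\cup\mcG)$, by
  equation~(\ref{eq:inv}) for $\mcG$; and the remaining subfamilies
  contribute $-\sigma$.  Hence
  \begin{equation*}
    \sigma=r(F)+r(\cup\mcG)-r\bigl(F\cup(\cup\mcG)\bigr)\leq r(F),
  \end{equation*}
  contrary to inequality~(\ref{eq:key}).  So $M$ has a fundamental
  basis, and condition (1) follows from Lemma~\ref{lem:basis}.
\end{proof}

\section{Observations and Consequences}\label{sec:app}

We begin with two other known characterizations.  Condition (2) below
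is obtained in~\cite[Theorem~5.2]{bkm} by matroid duality, and
condition (3) is Brylawski's~\cite[Proposition~4.2]{aff}.  Both come
directly from Lemma~\ref{lem:key}.

\begin{thm}\label{thm:dual}
  For any matroid $M$, the following conditions are equivalent:
  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item every nonempty subset $\mcF$ of $\mcZ(M)$ satisfies
    equation~(\ref{eq:inv}),
  \item every nonempty set $\mcH$ of intersections of cyclic flats
    satisfies
    \begin{equation}\label{eq:bry}
      r(\cup\mcH)\geq\sum_{\emptyset\ne\mcH'\subseteq\mcH}
      (-1)^{|\mcH'|+1}\,r(\cap\mcH').
    \end{equation}
  \end{enumerate}
\end{thm}

\begin{proof}
  By Lemmas~\ref{lem:count} and~\ref{lem:basis} and
  inclusion-exclusion, condition (1) implies both (2) and (3), the
  latter with equality.  The last paragraph of the proof of
  Theorem~\ref{thm:main} shows that (2) implies (1).  If (1) fails,
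  take $F$ and $\mcG$ as in Lemma~\ref{lem:key}.  If
  $F\cap G_1=F\cap G_2$ for distinct $G_1,G_2\in\mcG$, then the terms
  in inequality~(\ref{eq:key}) that involve $G_1$ cancel in pairs, so
  we may discard $G_1$.  Thus, for $\mcH=\{F\cap G\,:\,G\in\mcG\}$,
  the right side of inequality~(\ref{eq:bry}) exceeds $r(F)$.  Since
  $\cup\mcH\subseteq F$, condition (3) fails.
\end{proof}

The bound on $|\mcG|$ in Lemma~\ref{lem:key} gives a sharper form of
Theorem~\ref{thm:main}.  The number $r(M)+1$ arises, as in the Helly
theorem of~\cite{jk}, from the size of a circuit.

\begin{cor}\label{cor:small}
  If equation~(\ref{eq:main}) holds for all nonempty antichains in
  $\mcZ(M)$ with at most $r(M)+1$ members, then $M$ is a fundamental
  transversal matroid.
\end{cor}

\begin{proof}
  By Lemma~\ref{lem:min}, equation~(\ref{eq:main}) holds for all
  nonempty sets of at most $r(M)+1$ cyclic flats.  So does
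  equation~(\ref{eq:inv}), since its derivation uses only subsets of
  $\mcF$.  Suppose $F$ and $\mcG$ are as in Lemma~\ref{lem:key}.  If
  $r(F)<r(M)$, then $|\mcG\cup\{F\}|\leq r(M)+1$, and we reach the
  same contradiction as in the proof of Theorem~\ref{thm:main}.
  Otherwise $F=E(M)$, and equation~(\ref{eq:inv}) for $\mcG$ shows
  that the left side of inequality~(\ref{eq:key}) is $r(\cup\mcG)$,
  which is at most $r(F)$.  This too is a contradiction, so $M$ has a
  fundamental basis.
\end{proof}

Lastly, as noted in~\cite[Section~5]{bkm}, Theorem~\ref{thm:main}
remains true when $E(M)$ is infinite, provided that $M$ has finite
rank and $\mcZ(M)$ is finite.  Our proofs cover this case, for
Theorem~\ref{thm:dual} and Corollary~\ref{cor:small} as well.  Hall's
theorem is applied only to independent sets and circuits, which are
finite.  The one other point to check is that the minimal set $I$ in
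Lemma~\ref{lem:key} exists.  Since $\mcX$ is finite, the union of one
basis from each member of $\mcX$ is finite, and we can choose $I$
inside that union.

\end{document}
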